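\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Triangles of coadjoint orbits and the quantization of the Lie bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

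\begin{abstract}
We compute the symplectic reduction of three copies of the coadjoint orbit of the
highest root, for every compact simple Lie group. This settles a conjecture of
Menger and Mnev in the negative: the reduction is a point for the symplectic
groups, and a $2$-sphere for all the others. We then find all the self-dual
integral orbits for which the reduction is a point.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and statement of results}

This paper describes the symplectic quotient which corresponds, under geometric
quantization, to the bracket of a compact simple Lie algebra.

\subsection{The bracket and the space of triangles}

Let $K$ be a compact, connected, simply connected, simple Lie group with Lie
algebra $\kk$, and let $G$ and $\g$ be their complexifications. A dominant weight
$\lambda$ gives an irreducible representation $V_\lambda$ and a coadjoint orbit
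$K\cdot\lambda\subset\kk^*$. For three dominant weights, the diagonal action of
$K$ on the product of the orbits has moment map
$\Phi(\xi_1,\xi_2,\xi_3)=\xi_1+\xi_2+\xi_3$. The reduced space
$$
\Tcal(\lambda_1,\lambda_2,\lambda_3):=
\{(\xi_1,\xi_2,\xi_3)\ :\ \xi_i\in K\cdot\lambda_i,\ \xi_1+\xi_2+\xi_3=0\}/K
$$
is the space of conjugacy classes of \emph{triangles} with sides in these orbits.

Let $\theta$ be the highest root, so that $V_\theta=\g$, and put
$\Ocal=K\cdot\theta$. The bracket is an invariant element of
$\g^*\otimes\g^*\otimes\g$. It spans the space of such invariants unless
$K=SU(n)$ with $n\geq3$; see King and Wybourne \cite{KW}. In their work on the
first quantization of AKSZ theories, Menger and Mnev look for a Lagrangian
submanifold of $\overline\Ocal\times\overline\Ocal\times\Ocal$ whose quantization
is the bracket. The bar denotes the opposite symplectic form. Since
$-\Ocal=\Ocal$, this product is isomorphic to $\Ocal^3$ as a Hamiltonian
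$K$-manifold. For the simple Lie algebras singled out in \cite[(4.11)]{MM}, they
make the following prediction.

\begin{conj}[{\cite[Conjecture 4.9]{MM}}]\label{conjecture}
The reduced space $\Tcal(\theta,\theta,\theta)$ is a point.
\end{conj}

They support it with a count of virtual dimensions, and they propose
$\Phi^{-1}(0)$ as the required Lagrangian. We shall treat all the simple types,
without restriction.

\subsection{Quantization and reduction}

The link between triangles and invariant tensors is the principle that
quantization commutes with reduction \cite{GS82}. Here $0$ is a singular value of
$\Phi$, and we use the principle in the following form
\cite{Kirwan,Ness,Sjamaar}.

\begin{theo}[Guillemin--Sternberg, Kirwan, Ness]\label{theo.QR}
The graded algebra
$$
A(\lambda_1,\lambda_2,\lambda_3):=\bigoplus_{k\geq0}
\big(V^*_{k\lambda_1}\otimes V^*_{k\lambda_2}\otimes V^*_{k\lambda_3}\big)^G
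$$
is a finitely generated domain, and $\Tcal(\lambda_1,\lambda_2,\lambda_3)$ is
homeomorphic to the complex projective variety
$\Proj A(\lambda_1,\lambda_2,\lambda_3)$.
\end{theo}

For $K=SU(n)$, a one-dimensional space of invariants at $k=1$ forces the reduced
space to be a point. This was conjectured by Fulton and proved by Knutson, Tao
and Woodward \cite{KTW}. The implication is known to fail for general groups; see
\cite{BKR}, where a substitute is proved.

A second condition which forces a non-empty reduced space to be a point is the
existence of an open $G$-orbit in the product of the three flag varieties. Popov
studied its relation with multiplicities in \cite{Popov2}. For three equal flag
varieties, classifications were obtained by Popov \cite{Popov1} and Devyatov
\cite{Devyatov}. We recall them in Section \ref{sec.selfdual}.

\subsection{The results}

We allow the three sides to have different lengths. For positive integers
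$a_1,a_2,a_3$ put
$$
\sigma:=a_1+a_2+a_3-2\max(a_1,a_2,a_3).
$$
Thus $\sigma>0$ means that the strict triangle inequalities hold. We count
$SU(2)=Sp(1)$ and $Spin(5)=Sp(2)$ among the symplectic groups, and
$Spin(6)=SU(4)$ among the unitary groups.

\begin{theo}\label{theo.main}
The space $\Tcal(a_1\theta,a_2\theta,a_3\theta)$ is empty if $\sigma<0$, and it is
a point if $\sigma=0$. If $\sigma>0$, this space and the dimension of
$(V_{a_1\theta}\otimes V_{a_2\theta}\otimes V_{a_3\theta})^G$ are as follows:
$$
\begin{array}{l|c|c}
K & \text{reduced space} & \text{dimension}\\ \hline
Sp(n),\ n\geq1 & \text{a point} & 1\\
SU(n),\ n\geq3 & \PP(1,1) & \sigma+1\\
\text{all other groups} & \PP(1,2) & \lfloor\sigma/2\rfloor+1
\end{array}
$$
Here $\PP(1,1)$ and $\PP(1,2)$ are weighted projective lines, and both are
homeomorphic to the $2$-sphere.
\end{theo}

So the statement of Conjecture \ref{conjecture} is true for the symplectic groups
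and false for every other simple group.

\begin{rem}\label{rem.two}
The failure alone is elementary. If $K$ is not symplectic, there are three long
roots with sum zero, and they form a triangle whose sides commute. The subalgebra
$\mathfrak{su}(2)$ attached to $\theta$ contains an equilateral triangle with
sides in $\Ocal$, and these sides do not commute. The two triangles are therefore
not conjugate. Theorem \ref{theo.main} determines the whole space in which they
lie.
\end{rem}

The next result concerns the Lagrangian that the conjecture was meant to supply.

\begin{theo}\label{theo.lag}
Consider the non-empty compact $K$-invariant Lagrangian submanifolds of $\Ocal^3$.

(i) For $K=SU(2)$ there is exactly one, namely $\Phi^{-1}(0)$.

(ii) For $K=Sp(n)$ with $n\geq2$ there is none.

(iii) For every other $K$ there are uncountably many, and $\Phi^{-1}(0)$ is not
Lagrangian.
\end{theo}

Finally we replace $\theta$ by any non-zero dominant weight $\lambda$ which is
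\emph{self-dual}, that is, $V_\lambda^*\simeq V_\lambda$. Let $P_\lambda\subset G$
be the stabilizer of the highest weight line of $V_\lambda$, and let $c(\lambda)$
be the smallest complex codimension of a $G$-orbit in $(G/P_\lambda)^3$.

\begin{theo}\label{theo.selfdual}
Let $\lambda\neq0$ be a self-dual dominant weight, and suppose that $\sigma>0$.

(i) The space $\Tcal(a_1\lambda,a_2\lambda,a_3\lambda)$ is non-empty, of real
dimension $2c(\lambda)$.

(ii) It is a point if and only if the set of fundamental weights occurring in
$\lambda$ is one of the following, in the numbering of Bourbaki:
$$
\begin{array}{l|l}
A_{2m-1} & \{m\}\\
B_n,\ C_n & \{1\},\ \{n\}\\
D_n,\ n\geq5 \text{ odd} & \{1\}\\
D_n,\ n\geq4 \text{ even} & \text{a subset of } \{1,n-1,n\}
\text{ with one or two elements}\\
E_7 & \{7\}
\end{array}
$$
\end{theo}

In particular, the conjecture is not restored by the half-form convention, in
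which the adjoint representation is attached to the orbit of $\theta+\rho$. Here
$\rho$ is the half-sum of the positive roots. The weight $\theta+\rho$ is
self-dual and regular, so its space of equilateral triangles is a point only for
$SU(2)$.

\subsection{Outline of the proof}

Let $\Ccal\subset\g$ be the closure of the $G$-orbit of a highest root vector. Its
coordinate ring is $\bigoplus_{k\geq 0}V_{k\theta}^*$ \cite{VP}. Hence all the
algebras $A(a_1\theta,a_2\theta,a_3\theta)$ sit inside the single trigraded algebra
$$
R:=\C[\Ccal\times\Ccal\times\Ccal]^G .
$$
With $(-,-)$ the invariant form on $\g$, four elements of $R$ are
\begin{equation}\label{eq.bf}
b_1=(x_2,x_3),\quad b_2=(x_3,x_1),\quad b_3=(x_1,x_2),\quad f=([x_1,x_2],x_3).
\end{equation}
These are the parameters by which Cohen, Steinbach, Ushirobira and Wales describe
the Lie algebras generated by three extremal elements \cite{CSUW}. The main step
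is the following statement.

\begin{theo}\label{theo.ring}
If $K$ is neither unitary nor symplectic, then $R$ is the polynomial algebra on
$b_1,b_2,b_3,f$.
\end{theo}

We prove it in Section \ref{sec.inv}. We first put two of the three vectors in
opposite position, which reduces the question to a Levi subgroup. This device is
standard in the study of tensor products; compare \cite{Panyushev}. The
invariants of the derived group of the Levi subgroup are then expressed through
the classical quartic form of Freudenthal. This describes $R$ up to denominators,
and the symmetry between the three vectors removes the denominators.

Theorems \ref{theo.main} and \ref{theo.lag} are deduced in Section \ref{sec.red}.
Theorem \ref{theo.selfdual} is proved in Section \ref{sec.selfdual}, independently
of the rest. The point there is that the slice representation at a closed orbit
of pairwise opposite triples is self-dual.

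\bigskip

\begin{center}{\bf Notation}\end{center}

\begin{itemize}
\item[] $(-,-)$ : invariant symmetric form on $\g$, normalized by $(\theta,\theta)=2$
\item[] $e,h,e'$ : $\mathfrak{sl}_2$-triple of the root $\theta$, with $[e,e']=h$ and $(e,e')=1$
\item[] $\g_j$ : eigenspace of $\ad h$ for the eigenvalue $j$
\item[] $\theta^\vee:\C^*\to G$ : one-parameter subgroup generated by $h$
\item[] $R_a$ : component of $R$ of degree $a=(a_1,a_2,a_3)$
\item[] $\Delta$ : the product $b_1b_2b_3$
\end{itemize}

We identify $\kk^*$ with $i\kk\subset\g$, so that $\theta$ corresponds to $h$. For
$\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, the form $(-,-)$ is the trace form of
the defining representation. The eigenvalues of $\ad h$ lie in $\{0,\pm1,\pm2\}$,
with $\g_2=\C e$ and $\g_{-2}=\C e'$. The complex dimension of $\Ocal$ is
$\dim\g_1+1$.

\section{Invariants of three highest root vectors}\label{sec.inv}

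We begin with the two families left out of Theorem \ref{theo.ring}. The case of
$\mathfrak{sl}_3$ is needed for all the other types.

\subsection{The unitary and symplectic groups}

\begin{prop}\label{prop.AC}
(i) Let $\g=\mathfrak{sl}_n$ with $n\geq3$, and put $p=\tr(x_1x_2x_3)$ and
$p'=\tr(x_2x_1x_3)$. Then
$$
R=\C[b_1,b_2,b_3,p,p']/(pp'-\Delta).
$$
The functions $b_1,b_2,b_3,f$ are algebraically independent.

(ii) Let $\g=\mathfrak{sp}_{2n}$ with $n\geq1$. Then
$R=\C[b_1,b_2,b_3,f]/(f^2+4\Delta)$.
\end{prop}

\begin{proof}
(i) The elements of $\Ccal$ are the endomorphisms $v\otimes\ell$ of $\C^n$ with
$\ell(v)=0$. Write $x_i=v_i\otimes\ell_i$ and $z_{ij}=\ell_i(v_j)$. Taking
$v_1,v_2,v_3$ linearly independent, we see that the six numbers $z_{ij}$ with
$i\neq j$ can be prescribed freely.

Since $G$ is reductive, the restriction $\C[\g^3]^G\to R$ is onto. So $R$ is
generated by the traces of words in $x_1,x_2,x_3$ \cite{Procesi}. We have
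$$
\tr(x_{i_1}\cdots x_{i_r})=z_{i_1i_2}z_{i_2i_3}\cdots z_{i_ri_1},\qquad z_{ii}=0 .
$$
A closed walk on three vertices, without loops, splits into cycles of length two
and three. Hence $R$ is generated by the $b_i$, which are the products
$z_{jk}z_{kj}$, and by
$$
p=z_{12}z_{23}z_{31},\qquad p'=z_{21}z_{13}z_{32}.
$$
They satisfy $pp'=\Delta$. The monomials $b_1,b_2,p,p'$ have linearly independent
exponents, so $R$ has dimension four. As $pp'-\Delta$ is irreducible, it generates
the ideal of relations.

Finally $f=p-p'$, so $p^2-fp-\Delta=0$. Thus $R$ is finite over the subalgebra
generated by $b_1,b_2,b_3,f$, and these four functions are independent.

(ii) Let $\omega$ be the symplectic form of $\C^{2n}$. The map
$v\mapsto v\otimes\omega(v,-)$ identifies $\Ccal$ with $\C^{2n}/\{\pm1\}$. Put
$z_{ij}=\omega(v_i,v_j)=-z_{ji}$. The invariants of three vectors form the
polynomial algebra on $z_{12},z_{23},z_{31}$ \cite{Weyl}. A monomial is even in
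each $v_i$ exactly when its three exponents have the same parity. Since
$$
b_1=-z_{23}^2,\quad b_2=-z_{31}^2,\quad b_3=-z_{12}^2,\quad f=2z_{12}z_{23}z_{31},
$$
the assertion follows.
\end{proof}

Suppose that $K$ is not symplectic. Then there is a long simple root $\alpha$ with
$(\alpha,\theta)=1$. The roots $\pm\alpha$, $\pm(\theta-\alpha)$, $\pm\theta$
define a subalgebra
\begin{equation}\label{eq.s}
\s\simeq\mathfrak{sl}_3\ \subset\ \g ,\qquad \s\cap\kk\simeq\mathfrak{su}(3).
\end{equation}
On $\s$ the form $(-,-)$ is the trace form, and the nilpotent matrices of rank one
in $\s$ belong to $\Ccal$. Restricting to $\s$ and using Proposition
\ref{prop.AC}, we obtain:

\begin{coro}\label{coro.indep}
If $K$ is not symplectic, then $b_1,b_2,b_3,f$ are algebraically independent in $R$.
\end{coro}

\subsection{Reduction to a Levi subgroup}

In the rest of this section $K$ is neither unitary nor symplectic. Then $\theta$
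is a fundamental weight. The centralizer $L$ of $h$ in $G$ is a Levi subgroup of
the maximal parabolic subgroup $P_\theta$, and $L=S\cdot\theta^\vee(\C^*)$ where
$S=[L,L]$ is connected and semisimple. The group $S$ fixes $e$ and $e'$.

We use two known facts about $\g_1$: it is an irreducible $L$-module \cite{ABS},
and it contains an open $L$-orbit \cite{Vinberg}. Since $\theta^\vee(\C^*)$ acts
on $\g_1$ by scalars, $\g_1$ is also irreducible under $S$.

For $v\in\g_1$ and $t\in\C$, put
$$
x(v,t):=\exp(t\ad e)\exp(\ad v)\,e'\ \in\ \Ccal .
$$
For $F\in R$, define a polynomial on $\g_1\times\C$ by
$$
F^\flat(v,t):=F\big(e,e',x(v,t)\big).
$$

\begin{lem}\label{lem.flat}
The map $F\mapsto F^\flat$ is injective on each $R_a$. For $F\in R_a$ the
polynomial $F^\flat$ is $S$-invariant, and
\begin{equation}\label{eq.weight}
F^\flat(sv,s^2t)=s^{2(a_2+a_3-a_1)}F^\flat(v,t),\qquad s\in\C^*.
\end{equation}
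\end{lem}

\begin{proof}
The projectivization of $\Ccal$ is $G/P_\theta$. The pair of lines $([e],[e'])$
has a dense orbit in $(G/P_\theta)^2$, and the lines $[x(v,t)]$ fill the open
Bruhat cell. So the $G$-translates of the triples $([e],[e'],[x(v,t)])$ are dense
in $(G/P_\theta)^3$. An invariant which is homogeneous in each variable is
therefore determined by $F^\flat$.

The $S$-invariance holds because $S$ fixes $e$ and $e'$. The element
$\theta^\vee(s)$ sends $(e,e',x(v,t))$ to
$(s^2e,\,s^{-2}e',\,s^{-2}x(sv,s^2t))$, which gives (\ref{eq.weight}).
\end{proof}

Consider the $S$-invariant quartic form
$$
q(v):=\tfrac1{24}\big(e',(\ad v)^4e'\big),\qquad v\in\g_1 .
$$

\begin{lem}\label{lem.values}
We have $b_2^\flat=b_3^\flat=1$, $f^\flat=2t$ and $b_1^\flat=q(v)-t^2$.
\end{lem}

\begin{proof}
Put $y=\exp(\ad v)e'$. Its component in $\g_{j-2}$ is $(\ad v)^je'/j!$. Hence
$(e,y)=1$ and $(e',y)=q(v)$. Moreover
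$$
(h,y)=\tfrac12\big((\ad v)^2h,e'\big)=0,
$$
because $[v,h]=-v$. The automorphism $\exp(-t\ad e)$ fixes $e$, sends $h$ to
$h+2te$, and sends $e'$ to $e'-th-t^2e$. Pairing these three vectors with $y$
gives $b_2^\flat$, $f^\flat$ and $b_1^\flat$ respectively. Finally
$b_3^\flat=(e,e')=1$.
\end{proof}

The next proposition is classical. For completeness we give a proof in Subsection
\ref{subsec.quartic}.

\begin{prop}\label{prop.quartic}
The form $q$ is non-zero, and $\C[\g_1]^S=\C[q]$.
\end{prop}

\subsection{Proof of Theorem \ref{theo.ring}}

Let $F\in R_a$. Put
\begin{equation}\label{eq.d}
d_i:=a_1+a_2+a_3-2a_i,\qquad i=1,2,3 .
\end{equation}
These three integers have the same parity.

By Lemma \ref{lem.flat} and Proposition \ref{prop.quartic}, $F^\flat$ is a
polynomial in $t$ and $q$. By Lemma \ref{lem.values} it is then a polynomial in
$f^\flat$ and $b_1^\flat$. These two functions have weights $2$ and $4$ for the
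scaling in (\ref{eq.weight}), and $F^\flat$ has weight $2d_1$. Therefore
$$
F^\flat=\sum_j c_j\,(f^\flat)^j\,(b_1^\flat)^{(d_1-j)/2},
$$
where $0\leq j\leq d_1$ and $j\equiv d_1$ modulo $2$. We claim that
\begin{equation}\label{eq.expansion}
F=\sum_j c_j\,f^j\,b_1^{(d_1-j)/2}\,b_2^{(d_2-j)/2}\,b_3^{(d_3-j)/2}.
\end{equation}
Indeed, each term on the right is a rational invariant of degree $a$. After
multiplication by a large power of $b_2b_3$, the two sides lie in the same
component of $R$ and have the same image under $\flat$. They are equal by Lemma
\ref{lem.flat}.

So $F$ is a Laurent polynomial in $b_1,b_2,b_3,f$, in which $f$ and $b_1$ have no
negative exponents. This expression is unique by Corollary \ref{coro.indep}. A
cyclic permutation of $x_1,x_2,x_3$ preserves $R$, fixes $f$ and permutes the
$b_i$ cyclically. Applying the same argument to the two permuted invariants, we
see that $b_2$ and $b_3$ have no negative exponents either. Hence
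$F\in\C[b_1,b_2,b_3,f]$. $\Box$

\subsection{Proof of Proposition \ref{prop.quartic}}\label{subsec.quartic}

Lemma \ref{lem.values} gives $(f^2+4\Delta)^\flat=4q$. The invariant $f^2+4\Delta$
has degree $(2,2,2)$, and it is non-zero by Corollary \ref{coro.indep}. So
$q\neq0$ by Lemma \ref{lem.flat}.

The formula $[v,v']=\omega(v,v')\,e$ defines a non-degenerate $S$-invariant
alternating form $\omega$ on $\g_1$. By Schur's lemma, every $S$-invariant
bilinear form on $\g_1$ is a multiple of $\omega$. So there is no non-zero
invariant quadratic form, and hence no non-zero invariant linear form.

As $S$ is connected and has no non-trivial character, the irreducible factors of
$q$ are $S$-invariant. A reducible quartic has a factor of degree one or two.
Hence $q$ is irreducible.

Now let $r\neq0$ be a homogeneous $S$-invariant of degree $m$. The rational
function $r^4/q^m$ is invariant under $S$ and under scalars, hence under $L$. It
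is constant, because $L$ has an open orbit. Since $q$ is irreducible, $r$ is a
scalar multiple of a power of $q$. $\Box$

\section{The reduced spaces and their Lagrangians}\label{sec.red}

\subsection{Proof of Theorem \ref{theo.main}}

Fix $a=(a_1,a_2,a_3)$. By Theorem \ref{theo.QR} we have to compute
$$
A:=A(a_1\theta,a_2\theta,a_3\theta)=\bigoplus_{k\geq0}R_{ka}.
$$

Let $B=\bigoplus_{j\geq 0}B_j$ be the graded subalgebra with $B_j=R_{(j,j,j)}$. By
Theorem \ref{theo.ring} and Proposition \ref{prop.AC}, the algebra $R$ is always
generated by $b_1,b_2,b_3$ and by elements of $B_1$. Consider a monomial in these
generators, with $j$ factors from $B_1$ and with exponents $m_1,m_2,m_3$ for
$b_1,b_2,b_3$. In the notation (\ref{eq.d}), it has degree $ka$ exactly when
\begin{equation}\label{eq.m}
j+2m_i=kd_i,\qquad i=1,2,3.
\end{equation}

For $a=(1,1,1)$ this forces $m_1=m_2=m_3$. So $B$ is generated by $B_1$ and by
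$\Delta\in B_2$, and it is the polynomial algebra
$$
B=\left\{\begin{array}{ll}
\C[f] & \text{if } K=Sp(n),\\
\C[p,p'] & \text{if } K=SU(n),\ n\geq3,\\
\C[f,\Delta] & \text{otherwise.}
\end{array}\right.
$$
Here $f,p,p'$ have degree $1$, and $\Delta$ has degree $2$.

For general $a$ we have $\sigma=\min_i d_i$. If $\sigma<0$, then (\ref{eq.m}) has
no solution for $k>0$, and $\Proj A$ is empty.

Suppose that $\sigma\geq0$, and put $\beta=\prod_i b_i^{(d_i-\sigma)/2}$. A
solution of (\ref{eq.m}) satisfies
$$
m_i=k\,\frac{d_i-\sigma}{2}+m,\qquad\text{where}\quad m=\frac{k\sigma-j}{2}\geq0 .
$$
Hence $R_{ka}=\beta^kB_{k\sigma}$, and $A$ is isomorphic to the graded algebra
$\bigoplus_kB_{k\sigma}$. For $\sigma=0$ this is a polynomial algebra in one
variable, so $\Proj A$ is a point. For $\sigma>0$ it is a Veronese subalgebra of
$B$, so $\Proj A=\Proj B$. This is a point, $\PP(1,1)$ or $\PP(1,2)$ in the three
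cases.

The representations $V_{a_i\theta}$ are self-dual, so the required dimension is
$\dim R_a=\dim B_\sigma$. It equals $1$, $\sigma+1$ or $\lfloor\sigma/2\rfloor+1$
respectively. $\Box$

\begin{rem}
Suppose that $K$ is neither unitary nor symplectic. The bracket spans $B_1$, but
$B_2$ is spanned by $f^2$ and $\Delta$. Thus the positive dimension of the reduced
space is first detected by the square of the prequantum line bundle. For the
orthogonal groups, $V_{2\theta}$ is the space of algebraic Weyl tensors, and one
recovers their two well-known cubic invariants.
\end{rem}

\subsection{Proof of Theorem \ref{theo.lag}}

Put $N=3\dim_\C\Ocal$. This is the real dimension of a Lagrangian submanifold of
$\Ocal^3$.

Let $\Lambda$ be a $K$-invariant Lagrangian submanifold. The vector fields
generated by $\kk$ are tangent to $\Lambda$, so $\Phi$ is locally constant on
$\Lambda$. Its value on a connected component is fixed by $K$, and is therefore
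zero. Thus $\Lambda\subset\Phi^{-1}(0)$.

\medskip

{\em First case: $K=Sp(n)$.} By Theorem \ref{theo.main}, $\Phi^{-1}(0)$ is a single
orbit. It is isotropic, as is every orbit in the zero level. It contains the
equilateral triangle of the subalgebra $\mathfrak{sp}(1)$ attached to $\theta$.
The sides of this triangle generate $\mathfrak{sp}(1)$, so its stabilizer has Lie
algebra $\mathfrak{sp}(n-1)$. Hence $\dim\Phi^{-1}(0)=4n-1$.

On the other hand $\Ocal=\C\PP^{2n-1}$, so $N=6n-3$. The two numbers are equal for
$n=1$, and the first is smaller for $n\geq2$. This proves (i) and (ii).

\medskip

{\em Second case: $K$ is not symplectic.} We need the following lemma.

\begin{lem}\label{lem.orbit}
The set $\Phi^{-1}(0)$ contains an orbit of dimension $N-1$.
\end{lem}

\begin{proof}
We work in the subalgebra $\s\simeq\mathfrak{sl}_3$ of (\ref{eq.s}). Choose
distinct positive numbers $u,w$ with $u^2+w^2=1$. Put $X=uE_{12}+wE_{23}$,
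$\zeta=e^{2\pi i/3}$, and
$$
\xi_j=\zeta^jX+\zeta^{-j}X^*,\qquad j=1,2,3 .
$$
These Hermitian matrices have eigenvalues $1,0,-1$, and their sum is zero. So
$\xi=(\xi_1,\xi_2,\xi_3)$ belongs to $\Phi^{-1}(0)$.

The complex span of the $\xi_j$ contains $X$ and $X^*$. The diagonal matrix
$[X,X^*]$ acts on $E_{12}$ and $E_{23}$ with the distinct eigenvalues $2u^2-w^2$
and $2w^2-u^2$. It follows that the $\xi_j$ generate $\s$. The dimension of
$K\cdot\xi$ is therefore the codimension in $\g$ of the centralizer of $\s$.

The roots of $\s$ are long. So every weight of $\s$ on its orthogonal complement
$\s^\perp$ takes the values $0,\pm1$ on the coroots of $\s$. Hence $\s^\perp$ is a
sum of trivial modules and of three-dimensional modules. Let $m$ be the number of
the latter. The centralizer of $\s$ then has codimension $8+3m$.

Each three-dimensional summand contributes $1$ to $\dim\g_1$, and $\s$ contributes
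$2$. So $\dim_\C\Ocal=m+3$ and $N=3m+9$. The orbit has dimension $8+3m=N-1$.
\end{proof}

Let $\xi$ be a point of such an orbit, and let $H$ be its stabilizer. By the local
normal form \cite{GS84,Marle}, a neighborhood of $K\cdot\xi$ is isomorphic to a
neighborhood of the zero section in
$$
K\times_H\big((\kk/\h)^*\times E\big).
$$
Here $E$ is the symplectic slice, a unitary representation of $H$. If $\Phi_E$ is
its quadratic moment map, the zero level of $\Phi$ corresponds to
$K\times_H(\{0\}\times\Phi_E^{-1}(0))$.

The real dimension of $E$ is $2N-2(N-1)=2$. If $\h$ acted non-trivially on $E$, we
would have $\Phi_E^{-1}(0)=\{0\}$. The class of $\xi$ would then be an isolated
point of $\Tcal(\theta,\theta,\theta)$, contrary to Theorem \ref{theo.main}. So
$\Phi_E=0$.

Near $\xi$, the set $\Phi^{-1}(0)$ is therefore a manifold of dimension $N+1$, and
it is not Lagrangian. For small $r>0$, let $E_r\subset E$ be the circle of radius
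$r$, and put
$$
\Lambda_r=K\times_H(\{0\}\times E_r).
$$
This is a compact invariant submanifold of dimension $N$, contained in
$\Phi^{-1}(0)$. Since $\Phi$ is constant on $\Lambda_r$, the directions of the
orbits are symplectically orthogonal to the tangent spaces of $\Lambda_r$. These
directions have codimension one, so $\Lambda_r$ is isotropic. The $\Lambda_r$ are
thus pairwise disjoint Lagrangian submanifolds, which proves (iii). $\Box$

\section{Triangles in a self-dual orbit}\label{sec.selfdual}

In this section $\lambda\neq0$ is a self-dual dominant weight, $P=P_\lambda$, and
$\sigma>0$. We regard the points of $G/P$ as parabolic subgroups. Let
$\Omega\subset(G/P)^3$ be the set of triples which are pairwise opposite.

\begin{prop}\label{prop.Omega}
The set $\Omega$ is a non-empty affine open subset of $(G/P)^3$, and
$\Omega/\!/G=\Spec\C[\Omega]^G$ is a dense open subset of
$\Proj A(a_1\lambda,a_2\lambda,a_3\lambda)$.
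\end{prop}

\begin{prop}\label{prop.dim}
The variety $\Omega/\!/G$ has dimension $c(\lambda)$.
\end{prop}

Together with Theorem \ref{theo.QR}, these two propositions give part (i) of
Theorem \ref{theo.selfdual}. We prove them in the next two subsections, and we
then deduce part (ii).

\subsection{Proof of Proposition \ref{prop.Omega}}

Let $\mathcal L$ be the ample line bundle on $G/P$ whose space of sections is
$V_\lambda^*$. An invariant non-degenerate bilinear form on $V_\lambda$ defines an
invariant section $b$ of $\mathcal L\boxtimes\mathcal L$ over $(G/P)^2$.

By the Bruhat decomposition, every pair is conjugate to a pair
$([v_\lambda],[wv_\lambda])$, where $v_\lambda$ is a highest weight vector and $w$
lies in the Weyl group. The section $b$ is non-zero there exactly when
$w\lambda=-\lambda$, that is, when the two parabolic subgroups are opposite.

The integers $d_i$ of (\ref{eq.d}) are positive. The product
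$$
s=b(P_2,P_3)^{d_1}\,b(P_3,P_1)^{d_2}\,b(P_1,P_2)^{d_3}
$$
is a non-zero invariant section of the ample line bundle
$\mathcal L^{2a_1}\boxtimes\mathcal L^{2a_2}\boxtimes\mathcal L^{2a_3}$, and
$\Omega=\{s\neq0\}$. So $\Omega$ is non-empty, open and affine.

The section $s$ is an element of degree $2$ of the domain
$A=A(a_1\lambda,a_2\lambda,a_3\lambda)$. The algebra $\C[\Omega]^G$ is the part of
degree zero of $A[s^{-1}]$. Its spectrum is thus a dense open subset of $\Proj A$.
$\Box$

\subsection{Proof of Proposition \ref{prop.dim}}

In general, the dimension of an affine quotient can be smaller than the
codimension of a generic orbit. The next lemma excludes this for self-dual
representations.

\begin{lem}\label{lem.selfdual}
Let $H$ be a complex reductive group, and let $W$ be a finite-dimensional
$H$-module with $W\simeq W^*$. Then $\dim W/\!/H$ is the smallest codimension of an
$H$-orbit in $W$.
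\end{lem}

\begin{proof}
Neither number changes if $H$ is replaced by its identity component, so we assume
that $H$ is connected. By Rosenlicht's theorem \cite{Rosenlicht}, the smallest
codimension of an orbit is the transcendence degree of $\C(W)^H$. It is enough to
show that this field is the field of fractions of $\C[W]^H$.

Write a non-zero rational invariant as $r/r'$, with $r$ and $r'$ coprime
polynomials. They are then semi-invariants with the same character $\chi$. Since
$W$ is self-dual, each homogeneous component of $\C[W]$ is a self-dual semisimple
$H$-module. So there is a non-zero semi-invariant $r''$ with character
$\chi^{-1}$. Then $r/r'=(rr'')/(r'r'')$ is a quotient of two invariant polynomials.
\end{proof}

Choose a point $x=(P_1,P_2,P_3)$ whose orbit is closed in $\Omega$. Its stabilizer
$H$ is reductive. Let $W=T_x\Omega/T_x(G\cdot x)$ be the slice representation. By
Luna's slice theorem \cite{Luna}, the smooth affine $G$-variety $\Omega$ near
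$G\cdot x$ is \'etale-locally isomorphic to $G\times_HW$, compatibly with the
quotients. Consequently $\dim\Omega/\!/G=\dim W/\!/H$, and $c(\lambda)$ is the
smallest codimension of an $H$-orbit in $W$. By Lemma \ref{lem.selfdual}, it
remains to prove that $W$ is self-dual.

Let $\p_i$ be the Lie algebra of $P_i$, let $\uu_i$ be its nilradical, and put
$T_i=\g/\p_i$. These are $H$-modules. For $i\neq j$ the subgroups $P_i$ and $P_j$
are opposite, so $\g=\p_i\oplus\uu_j$. The invariant form identifies $\uu_j$ with
$T_j^*$. Hence $T_i\simeq T_j^*$ whenever $i\neq j$. Going once around the
triangle, we get
$$
T_1\simeq T_2^*\simeq T_3\simeq T_1^* .
$$
So each $T_i$ is self-dual.

The $H$-modules $\g$ and $\h$ are self-dual too, because $G$ and $H$ are
reductive. In the representation ring of $H$ we have
$$
W=T_1+T_2+T_3-\g+\h .
$$
Therefore $W\simeq W^*$. $\Box$

\subsection{The orbits with a single triangle}

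By part (i) of Theorem \ref{theo.selfdual}, the reduced space is a point if and
only if $G$ has an open orbit in $(G/P)^3$. Let $I$ be the set of fundamental
weights occurring in $\lambda$. We use the following classification, which does
not assume self-duality.

\begin{theo}[Popov \cite{Popov1}, Devyatov \cite{Devyatov}]\label{theo.PD}
(i) Let $I=\{i\}$. Then $G$ has an open orbit in $(G/P)^3$ exactly in the following
cases: type $A_n$ and any $i$; types $B_n,C_n$ and $i=1,n$; type $D_n$ and
$i=1,n-1,n$; type $E_6$ and $i=1,6$; type $E_7$ and $i=7$.

(ii) Let $|I|\geq2$, with $G$ not of type $A$. Then $G$ has an open orbit in
$(G/P)^3$ exactly when $G$ is of type $D_n$ and $I$ is $\{1,n-1\}$, or $\{1,n\}$,
or $\{n-1,n\}$ with $n$ even.
\end{theo}

Since $\lambda$ is self-dual, $I$ is stable under the opposition involution of the
Dynkin diagram. The stable sets in Theorem \ref{theo.PD} are exactly those listed
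in Theorem \ref{theo.selfdual}.

It remains to exclude the case $G=SL_n$ with $|I|\geq2$. Here $I$ contains $i$ and
$n-i$ for some $i<n/2$. A point $P_j$ of $G/P$ determines two subspaces
$U_j\subset U_j'$ of $\C^n$, of dimensions $i$ and $n-i$. Choose non-zero vectors
$u_j\in\wedge^iU_j$ and $u'_j\in\wedge^{n-i}U'_j$, and put
$z_{jk}=u_j\wedge u'_k\in\wedge^n\C^n\simeq\C$. The triple ratio
$$
\frac{z_{12}\,z_{23}\,z_{31}}{z_{21}\,z_{32}\,z_{13}}
$$
does not depend on these choices, and it is a $G$-invariant rational function on
$(G/P)^3$.

The six conditions $U_j\cap U'_k\neq0$, for $j\neq k$, define six distinct
irreducible divisors. So the triple ratio is not constant, and there is no open
orbit. This completes the proof of Theorem \ref{theo.selfdual}. $\Box$

\end{document}
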